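\documentclass[aps,preprint,superscriptaddress]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{result}{Result}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Localization and splitting of rogue waves on elliptic and finite-gap backgrounds in the complex modified Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using iterated Darboux transformations, we construct rogue waves of every order for the complex modified Korteweg-de Vries equation on finite-gap backgrounds of every genus. We prove that they are localized when the characteristic speeds of the eigenvalues used are non-real, and we find their far field. This familiar condition turns out not to be necessary. For real speeds we derive an exact criterion in terms of Yablonskii-Vorob'ev polynomials. On a $cn$-periodic wave with algebraic modulus and a critical carrier wavenumber, it shows that the solution of order $N$ is localized if and only if $N\not\equiv1\pmod 3$. For non-real speeds we also show that, however its parameters grow, a rogue wave can only split into finitely many rogue waves whose numbers $N(N+1)/2$ add up to its own.
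\end{abstract}

\maketitle

\section{Introduction}

A rogue wave (RW) is a large disturbance that grows out of a background wave and decays back into it. Such events are studied in oceanography, in optics and in several other fields \cite{kh,dudley}. Their standard model is the Peregrine solution of the focusing nonlinear Schr\"odinger (NLS) equation \cite{per}. Its higher order versions are obtained by the generalized Darboux transformation (DT) \cite{guo} or by the bilinear method \cite{ohta}. When their parameters grow at certain prescribed power rates, these RWs on a plane wave break up into patterns governed by the roots of Adler-Moser polynomials \cite{yy1,yy2,lin,yy3}.

RWs on $dn$- and $cn$-periodic waves were first computed numerically \cite{ked} and then derived analytically by Chen and Pelinovsky \cite{cp1,cp2}, who raised the problem of treating general theta function backgrounds \cite{cp1}. RWs of low order have since been found for other equations and on double-periodic and other theta function backgrounds \cite{cp3,cpw1,peng,li}. On elliptic backgrounds, RWs of arbitrary order were constructed by Feng, Ling and Takahashi \cite{flt}, by Ling and Sun \cite{ls}, and most recently by Shi and Feng \cite{sf}, who also examined their far field for the NLS equation.

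These constructions do not always give a localized wave. The first order solution is a RW when a characteristic speed attached to its eigenvalue is non-real, which is the condition of baseband modulational instability. When the speed is real, it degenerates into an algebraic soliton \cite{cp2,cpw2,ls}. To our knowledge, three questions have remained open: localization for arbitrary order and genus, localization of higher order solutions at a real speed, and the behaviour of a RW under unrestricted growth of its parameters.

We study these questions for the complex modified Korteweg-de Vries (cmKdV) equation
\begin{align}
r_t+r_{xxx}+6|r|^2r_x=0,
\label{eq}
\end{align}
which is the compatibility condition of the Lax pair
\begin{subequations}
\label{lax}
\begin{align}
\varphi_x&=M\varphi,\qquad \varphi_t=L\varphi,\qquad M=\begin{pmatrix}\lambda&r\\-\bar r&-\lambda\end{pmatrix},\\
L&=\begin{pmatrix}-4\lambda^3-2|r|^2\lambda+r\bar r_x-r_x\bar r&-4r\lambda^2-2r_x\lambda-r_{xx}-2|r|^2r\\
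4\bar r\lambda^2-2\bar r_x\lambda+\bar r_{xx}+2|r|^2\bar r&4\lambda^3+2|r|^2\lambda-r\bar r_x+r_x\bar r\end{pmatrix}.
\end{align}
\end{subequations}
If $\varphi=(f,g)^T\neq0$ solves (\ref{lax}) at $\lambda=\lambda_0$, the one-fold DT reads \cite{he}
\begin{align}
\hat r=r+\frac{2(\lambda_0+\bar\lambda_0)f\bar g}{|f|^2+|g|^2},\qquad
T=I-\frac{\lambda_0+\bar\lambda_0}{\lambda+\bar\lambda_0}\,\frac{\varphi\varphi^\dagger}{|\varphi|^2}.
\label{dt}
\end{align}
Here $\hat r$ is a smooth solution of (\ref{eq}), and $T$ carries solutions of the Lax pair of $r$ to those of $\hat r$. Sinthuja, Manikandan and Senthilvelan \cite{sms} applied (\ref{dt}) once to $dn$ and $cn$ waves and studied the outcome graphically for three values of the modulus.

In this paper the background has any number $n$ of eigenvalues (genus $n-1$), and each eigenvalue carries its own order $N_j$. For non-real speeds, which occur for almost all spectra, we prove localization and compute the far field (Result~\ref{r1}). For real speeds we obtain a necessary and sufficient condition for localization (Result~\ref{r2}). It decides every $dn$ and $cn$ case and reveals RWs at an eigenvalue that supports no first order RW (Result~\ref{r3}). Finally, we describe the splitting of RWs with no assumption on their parameters (Result~\ref{r4}).

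Our method is to write the solution as a smooth function on a compact Grassmann manifold, so that every estimate reduces to one for Adler-Moser polynomials. It draws on the Grassmannian description of rational KdV solutions \cite{sw}, on the loop group view of the DT \cite{tu}, and on the idea of concentration compactness \cite{lions}.

The paper is arranged as follows. Section II introduces the backgrounds and Sec. III their eigenfunctions. In Sec. IV we construct the solutions. Their localization is treated in Sec. V and their splitting in Sec. VI. Section VII concludes.

\section{Periodic and finite-gap solutions of cmKdV equation}

Substitution shows that
\begin{align}
r=R(x+v_0t)e^{i\vartheta},\qquad v_0=3\omega^2-b,\qquad \vartheta=\omega x+(\omega^3-3b\omega)t
\label{tw}
\end{align}
solves (\ref{eq}) for every real $\omega$ if the real function $R$ satisfies $R''+2R^3=bR$. With $0<k<1$ and $k'=\sqrt{1-k^2}$, we take $R=\dn(\cdot,k)$, $b=2-k^2$, or $R=k\cn(\cdot,k)$, $b=2k^2-1$.

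Put $\mu=\lambda-i\omega/2$ and $\sigma_3=\operatorname{diag}(1,-1)$. The gauge $\varphi=e^{i\vartheta\sigma_3/2}\tilde\varphi$ turns the Lax matrices into
\begin{gather}
\tilde M=\begin{pmatrix}\mu&R\\-R&-\mu\end{pmatrix},\qquad \tilde L=v_0\tilde M-(4\mu+6i\omega)\tilde J,\label{gauge}\\
\tilde J=\begin{pmatrix}\mu^2+\frac12R^2-\frac14b&\mu R+\frac12R'\\-\mu R+\frac12R'&-\mu^2-\frac12R^2+\frac14b\end{pmatrix},\nonumber
\end{gather}
and one checks that $\tilde J_x=[\tilde M,\tilde J]$. The zeros of $\det\tilde J$ with positive real part are $\lambda_j=\mu_j+i\omega/2$, where
\begin{align}
\mu_{1,2}=\tfrac12(1\pm k')\quad(dn\text{ wave}),\qquad \mu_{1,2}=\tfrac12(k\pm ik')\quad(cn\text{ wave}).
\label{eig}
\end{align}

More generally, by a \emph{background} we mean a smooth solution $r$ of (\ref{eq}) on $\mathbb R^2$ that admits a traceless polynomial matrix $J(\lambda;x,t)=\lambda^n\sigma_3+O(\lambda^{n-1})$ with
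\begin{subequations}
\label{bg}
\begin{gather}
J_x=[M,J],\qquad J_t=[L,J],\label{bga}\\
J(-\bar\lambda)^\dagger=(-1)^nJ(\lambda),\qquad -\det J=Q(\lambda)=\prod_{j=1}^n(\lambda-\lambda_j)(\lambda+\bar\lambda_j),\label{bgb}
\end{gather}
\end{subequations}
where the \emph{eigenvalues} $\lambda_j$ are distinct and $\re\lambda_j>0$. These are the finite-gap solutions of genus $n-1$, and they exist for every such $Q$ \cite{bbeim,gh}. Plane waves have $n=1$. The waves (\ref{tw}) have $n=2$ and $J=e^{i\vartheta\sigma_3/2}\tilde Je^{-i\vartheta\sigma_3/2}$.

For imaginary $\lambda$, Eq. (\ref{bgb}) gives $J^\dagger J=|Q|I$. Hence the polynomial matrices of the above form that satisfy (\ref{bgb}) make up a compact set $\mathcal J$. Equation (\ref{bga}) gives $J_{12}=r\lambda^{n-1}+\cdots$ and $J_{21}=-\bar r\lambda^{n-1}+\cdots$, so it is a polynomial system of differential equations for the coefficients of $J$. Therefore $r$, $J$ and all their derivatives are bounded on $\mathbb R^2$.

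\section{Eigenvalues and eigenfunctions of Eq. (\ref{lax})}

\subsection{Eigenfunctions near an eigenvalue}

Let $\Phi(\lambda;x,t)$ be the fundamental matrix of (\ref{lax}) with $\Phi(\lambda;0,0)=I$. It is entire in $\lambda$. Let $\Gamma$ be the compact Riemann surface $y^2=Q(\lambda)$, with points $\infty_\pm$ at which $y\sim\pm\lambda^n$. There are unique differentials $dp$, $dq$ on $\Gamma$ that have purely imaginary periods and poles only at $\infty_\pm$, where $p=\pm\lambda+O(1)$ and $q=\mp4\lambda^3+O(1)$. By uniqueness they are odd under $y\to-y$. The harmonic functions $\re p$ and $\re q$ are single valued, and we normalize them to be odd as well.

We need a standard bound on the Baker-Akhiezer function, and we include a short proof. At each point of $\Gamma$ the matrix $J+y$ (divided by $\lambda^n$ near $\infty_\pm$) has rank one, because the zeros of $Q$ are simple. Its image is the eigenline $\ker(J-y)$. Let $e$ span this line at $x=t=0$. By (\ref{bga}), $\Phi e$ spans it at $(x,t)$. Consider on $\Gamma$ the function
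\begin{align*}
\eta=\log\frac{|\Phi e|}{|e|}-x\re p-t\re q .
\end{align*}
Near $\infty_+$ write $\Phi e=\phi\,(1,\varrho)^T$ with $\phi=1$ at $x=t=0$, where $\varrho=J_{21}/(y+J_{11})=-\bar r/(2\lambda)+O(\lambda^{-2})$. Then $(\log\phi)_x=\lambda+O(1)$ and $(\log\phi)_t=L_{11}+L_{12}\varrho=-4\lambda^3+O(1)$, with remainders holomorphic in $1/\lambda$. So $\eta$ is smooth at $\infty_+$, and likewise at $\infty_-$.

Locally $\Phi e$ is a holomorphic multiple of a non-vanishing column of $J+y$. Hence the Laplacian of $\eta$, in a fixed metric on $\Gamma$, is a continuous function of the point of $\Gamma$ and of $J(x,t),J(0,0)\in\mathcal J$. It is therefore bounded uniformly in $(x,t)$, and by Green's formula so is the oscillation of $\eta$. For imaginary $\lambda$ the matrix $\Phi$ is unitary, so $\eta$ takes opposite values at $(\lambda,\pm y)$. Thus $\eta$ itself is uniformly bounded.

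Near $\lambda_j$ we put $\lambda=\lambda_j+\kappa^2$ and choose $e$ holomorphic in $\kappa$. The integrals $p_j(\kappa)$, $q_j(\kappa)$ of $dp$, $dq$ from $\lambda_j$ are odd in $\kappa$. We have shown that
\begin{align}
\psi_j:=\Phi e=u_j(\kappa;x,t)\,e^{p_jx+q_jt},\qquad u_j=u_{j0}+u_{j1}\kappa+u_{j2}\kappa^2+\cdots,
\label{bloch}
\end{align}
where $|u_j|$ is bounded above and away from zero for small $\kappa$, uniformly in $(x,t)$. Expanding $Ju_j=yu_j$ gives $J(\lambda_j)u_{j0}=0$ and $J(\lambda_j)u_{j1}=y_\kappa(0)u_{j0}\neq0$, so $u_{j0}$ and $u_{j1}$ are independent. The Wronskian of $\psi_j(\pm\kappa)$ is constant, so we can normalize
\begin{align}
\det(u_{j0},u_{j1})=1,\qquad u_{j0}=(f_j,g_j)^T .
\label{norm}
\end{align}

Write $p_j=p_{j1}\kappa+\cdots$, $q_j=q_{j1}\kappa+\cdots$ and $z_j=p_{j1}x+q_{j1}t$. If $p_{j1}\neq0$, we define $c_j$ and $\gamma_j$ by
\begin{align}
q_j=c_jp_j+\gamma_jp_j^3+O(p_j^5).
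\label{disp}
\end{align}
Up to sign, $c_j$ is the characteristic speed of Whitham theory \cite{ffm}. We say that $\lambda_j$ is of \emph{complex type} if $p_{j1}\ne0$ and $c_j\notin\mathbb R$. We say that it is of \emph{real type} if $p_{j1}\neq0$, $c_j\in\mathbb R$ and $\gamma_j\neq0$.

For every $n$ and almost every $(\lambda_1,\dots,\lambda_n)$, all eigenvalues are of complex type. Indeed, $\im(\bar p_{j1}q_{j1})$ is real analytic on the connected set of spectra, so it suffices to find one spectrum where it is non-zero. For $n=1$ and $\lambda_1=\alpha+i\omega/2$ we have $p=y$ and $q=-(4\mu^2+6i\omega\mu+2\alpha^2-3\omega^2)y$, so $\im c_1=-6\omega\alpha$. For $n>1$ take the $\im\lambda_l$ distinct and non-zero, and cut the plane along the segments $[-\bar\lambda_l,\lambda_l]$. The symmetry $\lambda\to-\bar\lambda$ makes the periods around the cuts real, hence zero. Let $\re\lambda_l\to0$ for $l\neq j$. The conditions on these $n-1$ cuts tend to the requirement that the polynomials $y\,dp/d\lambda$ and $y\,dq/d\lambda$ vanish at the points $i\im\lambda_l$. This is a non-singular linear system for their $n-1$ free coefficients. So $p_j$ and $q_j$ tend to their expressions for $n=1$, which proves the claim.

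\subsection{The $dn$ and $cn$ waves}

Let $\psi_\pm=\psi_j(\pm\kappa)$. The Lax pair gives
\begin{align*}
\partial_x\frac{\det(\psi_-,\partial_\lambda\psi_+)}{\det(\psi_-,\psi_+)}=\frac{\det(\psi_-,\sigma_3\psi_+)}{\det(\psi_-,\psi_+)}=\frac{J_{11}}{y}.
\end{align*}
By (\ref{bloch}), $dp/d\lambda=\langle J_{11}\rangle/y$, where $\langle\cdot\rangle$ is the mean over $x$. For the waves (\ref{tw}), the growth of $\psi_j$ along the lines $x+v_0t=\text{const}$ is read off from (\ref{gauge}), and it gives $q_j=v_0p_j-(4\mu+6i\omega)y$. Put
\begin{align*}
m=\langle R^2\rangle,\qquad \beta=2\mu^2-\tfrac12b,\qquad P=\beta+m,\qquad w=\frac{2\mu\beta}{P},\qquad \Xi=(4\mu+6i\omega)w .
\end{align*}
Then $d\mu/dp=2y/P$ and $dy/dp=w$. If $P\neq0$ at $\mu_j$, it follows that $p_{j1}\neq0$, $\mu=\mu_j+wp_j^2/P+\cdots$ and $y=wp_j+ww_\mu p_j^3/(3P)+\cdots$. Since $w_\mu=(2\beta P+8\mu^2m)/P^2$, we obtain
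\begin{align}
c_j=v_0-\Xi,\qquad \gamma_j=-\frac{48\mu^2\beta^2+\Xi\,(2\beta P+8\mu^2m)}{3P^3}\qquad\text{at }\mu=\mu_j .
\label{cg}
\end{align}

For the $dn$ wave, $\beta=\pm k'$. The Landen transformation gives $\dn x-k'/\dn x=(1-k')\cn((1+k')x,k_1)$ with $k_1=(1-k')/(1+k')$. We square and average, noting that $k'/\dn$ is a translate of $\dn$ and that $0<\langle\cn^2\rangle<\frac12$. The result is
\begin{align}
0<m-k'<\tfrac14(1-k')^2 .
\label{landen}
\end{align}
So $P>0$, $w$ is real and non-zero, and $\im c_j=-6\omega w$. Both eigenvalues are therefore of complex type if $\omega\neq0$. If $\omega=0$, then $\gamma_j=-64\mu^2\beta(\beta P+\mu^2m)/(3P^4)$. The last bracket is clearly positive for $j=1$, and it is positive for $j=2$ by (\ref{landen}). In this case both eigenvalues are of real type, with real $\gamma_j$.

For the $cn$ wave put $\chi=\langle\cn^2\rangle=(E/K-k'^2)/k^2$, where $K$ and $E$ are the complete elliptic integrals. At $\mu_1$ we have $\beta=ikk'$, $P=k(k\chi+ik')$ and
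\begin{align*}
\Xi=\frac{2[k+i(k'+3\omega)]}{k(1-\chi)-iE/(k'K)} .
\end{align*}
Thus $c_1$ is real exactly when $\omega=-\omega_*$, where
\begin{align}
\omega_*=\frac13\left(k'+\frac{k^2E}{k'(K-E)}\right).
\label{crit}
\end{align}
At this wavenumber $\Xi=2/(1-\chi)$, and (\ref{cg}) with $4\mu^2=b+2\beta$ yields
\begin{gather}
\gamma_1=-\frac{4A(\chi)}{3k(1-\chi)(k\chi+ik')^3},\label{gam}\\
A(\chi)=b\chi-k'^2-3bk'^2(1-\chi)+3ikk'\left[\chi-2k'^2(1-\chi)\right].\nonumber
\end{gather}
If $\im A=0$, then $\chi=2k'^2/(1+2k'^2)$ and $\re A=-\chi\neq0$. Hence $\gamma_1\neq0$, and $\lambda_1$ is of real type. The quantities for $\lambda_2$ follow by complex conjugation and $\omega\to-\omega$.

\section{Non-periodic solutions of Lax pair}

\subsection{Iterated Darboux transformation}

Let $\mathcal R$ be the space of rational $\mathbb C^2$-valued functions of $\lambda$ that vanish at infinity and have poles only in $\re\lambda>0$. We give it the inner product $(v,v')=\frac1{2\pi}\int_{\mathbb R}v(is)^\dagger v'(is)\,ds$, and we write $(\cdot)_-$ for the sum of the principal parts in $\re\lambda>0$. For a subspace $V\subset\mathcal R$ with a finite basis $v_i$, put
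\begin{align}
F(V)=BG^{-1}B^\dagger,\qquad G_{il}=(v_i,v_l),
\label{F}
\end{align}
where the $i$th column of $B$ is $\lim_{\lambda\to\infty}\lambda v_i$. This $2\times2$ matrix does not depend on the basis, and it depends smoothly on $V$ because $G$ is positive definite.

Suppose that $(\lambda V)_-\subset V$, and let $V(x,t)=(\Phi V)_-$. We claim that
\begin{align}
\hat r=r+2F_{12}\bigl(V(x,t)\bigr)
\label{multi}
\end{align}
is obtained from $r$ by $\dim V$ steps (\ref{dt}), so that it is a smooth solution of (\ref{eq}).

The map $v\mapsto(\lambda v)_-$ has an eigenvector in $V$. Hence $V(x,t)$ contains $v_*=\varphi/(\lambda-\lambda_0)$, where $\varphi$ solves (\ref{lax}) at $\lambda_0$. Let $T$ be the corresponding matrix (\ref{dt}), and note that $(Tv_*)_-=0$. By residues, $(v_*,v)=-\varphi^\dagger v(-\bar\lambda_0)$, so $Tv\in\mathcal R$ whenever $v\perp v_*$. Since $T$ is unitary on the imaginary axis, it maps the orthogonal complement of $v_*$ in $V(x,t)$ isometrically onto $V'(x,t)=(TV(x,t))_-$. As $T(\infty)=I$, we get
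\begin{align*}
F(V(x,t))=(\lambda_0+\bar\lambda_0)\frac{\varphi\varphi^\dagger}{|\varphi|^2}+F(V'(x,t)).
\end{align*}
Moreover $V'(x,t)=(\Phi'V'(0,0))_-$, where $\Phi'=T\Phi\,T^{-1}|_{x=t=0}$ is the new fundamental matrix. The claim follows by induction. The same induction shows that the product $\mathcal T$ of all the matrices $T$ satisfies
\begin{align}
V(x,t)=\{v\in\mathcal R:(\mathcal Tv)_-=0\}.
\label{ker}
\end{align}
If $V$ contains all of $\mathbb C^2/(\lambda-\lambda_0)$, the argument applies with the scalar $T=(\lambda-\lambda_0)/(\lambda+\bar\lambda_0)$. Removing such a scalar factor does not change $F_{12}$.

\subsection{Solutions of arbitrary order}

For a formal Laurent series $h(\kappa)$, define
\begin{align}
\psi_j[h]=\frac{h(\kappa)\psi_j(\kappa)-h(-\kappa)\psi_j(-\kappa)}{2\kappa},
\label{odd}
\end{align}
and define $u_j[h]$ in the same way, so that $\psi_j[h]=u_j[e^{p_jx+q_jt}h]$. This is a Laurent series in $\lambda-\lambda_j$ that solves (\ref{lax}). For example, the value of $\psi_j[1]$ at $\lambda_j$ is $u_{j1}+z_ju_{j0}$, the linearly growing second solution of the kind used in \cite{cp1,sms}. By (\ref{norm}), $h\mapsto\psi_j[h]$ is a bijection onto the vector Laurent series, and it takes $H=\mathbb C[[\kappa]]$ onto the power series.

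Consequently, the spaces $V$ with $(\lambda V)_-\subset V$, of even dimension $D$ and with a pole only at $\lambda_j$, correspond through $V(x,t)=(\psi_j[\kappa^{-D}W])_-$ to the spaces $W$ such that
\begin{align}
\kappa^DH\subset W\subset\kappa^{-D}H,\qquad \dim W/\kappa^DH=D,\qquad \kappa^2W\subset W .
\label{W}
\end{align}
These form a closed subset of the Grassmannian of $D$-planes in $\mathbb C^{2D}$. As in \cite{sw}, each of them has the form
\begin{align}
W=e^{a(\kappa)}H_N,\qquad H_N=\kappa^{-N}\mathbb C[[\kappa^2]]+\kappa^{N+1}\mathbb C[[\kappa^2]],
\label{cell}
\end{align}
with $0\le N\le D$ and $a=a_1\kappa+a_3\kappa^3+\dots+a_{2N-1}\kappa^{2N-1}$. To see this, write an element of lowest order in $W$ as $\kappa^{-N}e^{a}$ times an invertible even series, with $a$ odd. Then $e^{-a}W$ contains $\kappa^{-N}\mathbb C[[\kappa^2]]$. It is therefore the sum of this space and a space $\kappa^{N'}\mathbb C[[\kappa^2]]$ of the opposite parity, with $N'>-N$. The dimension forces $N'=N+1$, and higher terms of $a$ leave $H_N$ unchanged.

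Given $\mathbf N=(N_1,\dots,N_n)$, odd polynomials $a^{(j)}$ and even $D_j\ge N_j$, we define a \emph{solution of order} $\mathbf N$ on the background $r$ by
\begin{gather}
\hat r-r=\mathcal F(\mathbf u,\mathbf W):=2F_{12}\Bigl(\bigoplus_{j}\bigl(u_j[\kappa^{-D_j}W_j]\bigr)_-\Bigr),\label{main}\\
W_j(x,t)=e^{\Theta_j}H_{N_j},\qquad \Theta_j=p_jx+q_jt+a^{(j)} .\nonumber
\end{gather}
It has $\sum_jN_j$ complex parameters. Raising $D_j$ by two only adds a scalar factor, so $\hat r$ does not depend on $D_j$. In particular $\mathcal F=0$ at $\mathbf W=\mathbf H:=(H,\dots,H)$.

For the least $D_j$, a basis to insert in (\ref{F}) is $\bigl((\lambda-\lambda_j)^{-l}\psi_j[\kappa^{D_j-N_j}e^{a^{(j)}}]\bigr)_-$, $1\le l\le D_j$. Thus (\ref{main}) is a generalized DT in the sense of \cite{guo}. When $N_j$ is odd, one of its steps uses the bounded solution $\varphi=u_{j0}$. Since $J(\lambda_j)u_{j0}=0$, the matrix $TJT^{-1}$ is again polynomial, so this step merely leads to another background with the same $Q$. The remaining $\sum_jN_j$ steps create the RW.

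Every background obeys $|r|\le\sum_j\re\lambda_j$ \cite{bt,wright}, and a step at $\lambda_j$ changes the solution by at most $2\re\lambda_j$. Hence $|\hat r|\le\sum_j(2N_j+1)\re\lambda_j$. For $\mathbf N=(1,0)$ this bound is $2+k'$ on the $dn$ wave and $2k$ on the $cn$ wave, which agrees with the peak values reported in \cite{sms}.

\subsection{Three properties of the solutions}

(P1) \emph{Continuity.} The function $\mathcal F$ is smooth in $\mathbf W$ and in finitely many coefficients $u_{jl}$. By (\ref{bloch}) and (\ref{norm}), these coefficients stay in a compact set on which (\ref{odd}) is invertible. Hence $|\hat r-r|\le\text{const}\cdot\operatorname{dist}(\mathbf W,\mathbf H)$, and Taylor expansions in $\mathbf W$ are uniform in $(x,t)$.

(P2) \emph{Compactness.} Let $\hat r_\nu$ be solutions of order $\mathbf N$ on $r$, and let $X_\nu$ be points of the $(x,t)$ plane. By the Arzel\`a-Ascoli and Montel theorems, the translates of $r$, $J$ and $u_j$ by $X_\nu$ converge locally uniformly along a subsequence. The limits describe a background $r^\infty$ with the same $p_j$ and $q_j$. We may also assume that $\mathbf W_\nu(X_\nu)\to\mathbf W^\infty$. This limit satisfies (\ref{W}), so it has the form (\ref{cell}). Thus $\hat r_\nu(X_\nu+\cdot)$ converges locally uniformly to a solution of some order $\mathbf N^\infty$ on $r^\infty$. Here $N_j^\infty\le N_j$, and $N^\infty_j=0$ exactly when $W^\infty_j=H$.

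(P3) \emph{If $\mathbf N\neq0$, then $\hat r\not\equiv r$.} Suppose that $\hat r\equiv r$. Then $\mathcal T_x=[M,\mathcal T]$, and $\Omega=[\mathcal T,J]$ satisfies the same equation. If $\Omega\not\equiv0$, its leading coefficient at $\lambda=\infty$ commutes with $\sigma_3$. The identities $\tr\Omega=\tr\Omega J=0$ then force this coefficient to vanish, which is absurd. So $\mathcal T$ commutes with $J$, and $\mathcal T\psi_j=\alpha_j(\kappa)\psi_j$ with a scalar $\alpha_j$. By (\ref{ker}), $\kappa^{-D_j}W_j=\alpha_j^{-1}H$. The dimension condition gives $W_j=H$, so $\mathbf N=0$.

\section{Localization of the solutions}

We call $\hat r$ a RW if $\mathbf N\neq0$ and $\hat r-r\to0$ as $\rho=\sqrt{x^2+t^2}\to\infty$.

Drop the index $j$ for the moment, and write $\Theta=\theta_1\kappa+\theta_3\kappa^3+\cdots$ and $e^\Theta=\sum_lS_l\kappa^l$. Modulo $\kappa^NH$, the space $W$ is spanned by the series $\kappa^{N-2i}e^\Theta$, $1\le i\le N$, in which $\kappa^{N-l}$ has the coefficient $S_{2i-l}$. The first minor of this $N\times2N$ array is the Adler-Moser polynomial \cite{am,yy3}
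\begin{align}
\tau=\tau_N(\theta_1,\theta_3,\dots)=\det(S_{2i-l})_{i,l=1}^N .
\label{tau}
\end{align}
If $\theta_l$ has weight $l$, then $\tau_N$ is homogeneous of weight $d=N(N+1)/2$, and $\theta_1^d$ has the non-zero coefficient $1/\prod_{i\le N}(2i-1)!!$. We set $\tau_0=1$.

The condition $\tau\neq0$ describes a coordinate neighbourhood of $H$. There $W$ has a basis $\kappa^i+\sum_{s=1}^NZ_{is}\kappa^{-s}$, $0\le i<N$, and the coordinates $Z_{is}$ vanish at $H$. By Cramer's rule and $\partial S_l/\partial\theta_1=S_{l-1}$,
\begin{align}
Z_{is}=\frac{\text{polynomial of weight }d-i-s}{\tau},\qquad Z:=Z_{01}=\frac{\partial\tau/\partial\theta_1}{\tau}.
\label{Z}
\end{align}

We next compute the term of $\mathcal F$ that is linear in $Z$. If all other coordinates vanish, we may take $D=2$ at this eigenvalue and $D=0$ at the others. With $\epsilon=\lambda-\lambda_j$, the space in (\ref{main}) is then spanned by $u_0/\epsilon$ and $(u_1+Zu_2)/\epsilon+Zu_0/\epsilon^2$. By (\ref{norm}), up to $O(|Z|^2)$ it is spanned by the columns of
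\begin{align*}
\frac{I}{\epsilon}+\frac{ZC}{\epsilon^2},\qquad C=\begin{pmatrix}-fg&f^2\\-g^2&fg\end{pmatrix}.
\end{align*}
The scalar inner products are $(\epsilon^{-1},\epsilon^{-1})=(2\re\lambda_j)^{-1}$ and $(\epsilon^{-1},\epsilon^{-2})=-(2\re\lambda_j)^{-2}$. Hence $F=G^{-1}=2(\re\lambda_j)I+ZC+\bar ZC^\dagger+O(|Z|^2)$. By (P1), if every $Z_j$ is $O(\delta)$ and all other coordinates are $O(\delta^2)$, then
\begin{align}
\hat r-r=2\sum_j\left(Z_jf_j^2-\bar Z_j\bar g_j^2\right)+O(\delta^2).
\label{lin}
\end{align}

\subsection{Eigenvalues of complex type}

For such an eigenvalue $|z_j|$ is comparable to $\rho$. Also $\theta_1=z_j+O(1)$ and $\theta_l=O(\rho)$, so that
\begin{align}
\tau=\text{const}\cdot z_j^d\,\bigl(1+O(\rho^{-1})\bigr).
\label{far}
\end{align}
By (\ref{Z}), $Z=d/z_j+O(\rho^{-2})$, and the other coordinates are $O(\rho^{-2})$. Substitution in (\ref{lin}) gives our first result.

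\begin{result}\label{r1}
Let $r$ be a background of any genus, and let every $\lambda_j$ with $N_j>0$ be of complex type. Then every solution of order $\mathbf N\neq0$ is a RW, and uniformly in all directions
\begin{align}
\hat r=r+\sum_{j:\,N_j>0}N_j(N_j+1)\left(\frac{f_j^2}{z_j}-\frac{\bar g_j^2}{\bar z_j}\right)+O(\rho^{-2}).
\end{align}
\end{result}

\subsection{Eigenvalues of real type}

Now $z_j$ vanishes on a whole line, and the cubic term of (\ref{disp}) matters. Put $\xi=x+c_jt$ and $\sigma=|\xi|+|t|^{1/3}$, and note that $\sigma\to\infty$ as $\rho\to\infty$. Since $\Theta=p_j\xi+(q_j-c_jp_j)t+a$, we have
\begin{align*}
\theta_1=p_{j1}\xi+O(1),\qquad \theta_3=p_{j1}^3\gamma_jt+O(\sigma),\qquad \theta_l=O(\sigma^3)\quad(l\ge5).
\end{align*}
Let $Y_N(\xi,\gamma)=\tau_N(\xi,\gamma,0,0,\dots)$. For example, $Y_1=\xi$ and $Y_2=\xi^3/3-\gamma$. By homogeneity,
\begin{align}
\tau=p_{j1}^d\,Y_N(\xi,\gamma_jt)+O(\sigma^{d-1}),\qquad
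\frac{\partial\tau}{\partial\theta_1}=p_{j1}^{d-1}\,\partial_\xi Y_N(\xi,\gamma_jt)+O(\sigma^{d-2}).
\label{yv}
\end{align}
Up to a constant factor, $Y_N(\xi,-4/3)$ is the $N$th Yablonskii-Vorob'ev polynomial \cite{ko}. All its roots are simple \cite{fou}, and exactly $\lfloor(N+1)/2\rfloor$ of them are real \cite{rof}. By scaling, $Y_N(\cdot,\gamma)$ has simple roots for every $\gamma\neq0$.

Suppose first that $Y_N(\cdot,\gamma_j)$ has no real root. For $t\neq0$ we have $Y_N(\xi,\gamma_jt)=t^{d/3}Y_N(\xi t^{-1/3},\gamma_j)$, with the real cube root. For $t=0$ it is a non-zero multiple of $\xi^d$. So it has no zero on the compact curve $\sigma=1$, and (\ref{yv}) gives $|\tau|\ge\text{const}\cdot\sigma^d$ for large $\sigma$. Then $Z_{is}=O(\sigma^{-i-s})$, and $W_j\to H$.

Suppose next that $\xi_0$ is a real root, and consider the points $X_\nu$ at which $(\xi,t)=(\xi_0\nu,\nu^3)$, $\nu\to\infty$. There $\tau=O(\nu^{d-1})$. Since the root is simple, $|\partial\tau/\partial\theta_1|$ is comparable to $\nu^{d-1}$. By (\ref{Z}), $W_j(X_\nu)$ stays away from $H$. By (P2), a subsequence of $\hat r(X_\nu+\cdot)$ converges to a solution of non-zero order. By (P3), this limit differs from its background at some point $X$. Hence $(\hat r-r)(X_\nu+X)\not\to0$. Together with (P1), the two cases give the following criterion.

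\begin{result}\label{r2}
Let every $\lambda_j$ with $N_j>0$ be of complex or real type. A solution of order $\mathbf N\neq0$ is a RW if and only if, for each $\lambda_j$ of real type, $Y_{N_j}(\cdot,\gamma_j)$ has no real root. This condition does not involve the parameters $a^{(j)}$. When it holds,
\begin{align}
\hat r-r=O\Bigl(\frac1\rho+\sum_{\lambda_j\ \mathrm{of\ real\ type}}\frac1{|x+c_jt|+|t|^{1/3}}\Bigr).
\end{align}
\end{result}

\subsection{Rogue waves on the $dn$ and $cn$ waves}

By Sec. III B, Result~\ref{r2} applies to all $dn$ and $cn$ waves. For the $dn$ wave with $\omega=0$, the numbers $\gamma_j$ are real, so $Y_N(\cdot,\gamma_j)$ has a real root for every $N\geq1$. The remaining case is the $cn$ wave with $\omega=-\omega_*$ (or, symmetrically, $\omega=\omega_*$).

The polynomial $Y_N$ contains only the powers $\xi^d,\xi^{d-3},\dots$, and its roots are simple. So it vanishes at $\xi=0$ exactly when $3\nmid d$, that is, when $N\equiv1\pmod3$.

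A non-zero root of $Y_N(\cdot,\gamma_1)$ satisfies $\xi_0^3=\gamma_1\zeta^3$, where $\zeta$ is a non-zero root of $Y_N(\cdot,1)$ and hence an algebraic number. If $\xi_0$ is real, then (\ref{gam}) gives
\begin{align}
\zeta^3A(\chi)(k\chi-ik')^3=\bar\zeta^3\bar A(\chi)(k\chi+ik')^3 ,
\label{res}
\end{align}
where $\bar A$ has the conjugate coefficients. This is not an identity in $\chi$, because the non-zero polynomial $A$ has degree at most one and is not divisible by $(k\chi+ik')^3$. For algebraic $k$, Eq. (\ref{res}) would therefore make $\chi$, and with it $E/K$, algebraic.

This is impossible by a theorem of Schneider \cite{sch}: a non-zero period of a Weierstrass function with algebraic invariants and the corresponding quasi-period are linearly independent over the algebraic numbers. In particular, $E/K$ is transcendental for algebraic $k\in(0,1)$. So (\ref{res}) fails for every algebraic $k$. Both of its sides are real analytic in $k$, so for each $\zeta$ it holds only on a discrete subset of $(0,1)$. We have proved the following classification.

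\begin{result}\label{r3}
Consider the solutions of order $(N_1,N_2)\neq(0,0)$ on the wave (\ref{tw}).
\begin{enumerate}
\item[(i)] On the $dn$ wave they are all RWs if $\omega\neq0$, and none is a RW if $\omega=0$.
\item[(ii)] On the $cn$ wave they are all RWs if $|\omega|\neq\omega_*$, with $\omega_*$ given by (\ref{crit}).
\item[(iii)] On the $cn$ wave with $\omega=-\omega_*$, they are RWs if and only if $N_1\not\equiv1\pmod3$. This holds for all $k$ outside a countable set that contains no algebraic number. The same is true for $\omega=\omega_*$, with $N_2$ in place of $N_1$.
\end{enumerate}
\end{result}

Part (iii) covers the moduli $k=0.5$, $0.75$ and $0.9$ considered in \cite{sms}. At the critical wavenumber, the orders $1,4,7,\dots$ give disturbances that never disappear, while the orders $2,3,5,6,\dots$ give RWs. So the correspondence between RWs and baseband instability at the eigenvalue used \cite{cpw2,ls} does not extend to higher orders.

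\section{Splitting of rogue waves}

In this section every $\lambda_j$ with $N_j>0$ is of complex type, and $d_j=N_j(N_j+1)/2$. Let $\hat r_\nu$ be any sequence of RWs of order $\mathbf N$ on $r$. Their functions $\tau_{j,\nu}$ are polynomials of degree $d_j$ in $(x,t)$. We call a sequence of points $X_\nu$ a \emph{centre} if the limits in (P2) exist and $\mathbf N^\infty\neq0$. Centres are \emph{separated} if their mutual distances tend to infinity.

We first bound the number of separated centres. At a centre, choose bases of $W_{j,\nu}(X_\nu)$ modulo $\kappa^{D_j}H$ that converge to a basis of $W_j^\infty$. Multiply them by $e^{p_jx+q_jt}$ and take the minor belonging to $1,\kappa,\dots,\kappa^{D_j-1}$. A change of basis multiplies this minor by a constant. Hence there are constants $C_\nu\neq0$ such that
\begin{align*}
C_\nu\,\tau_{j,\nu}(X_\nu+X)\to\tau_j^\infty(X)
\end{align*}
locally uniformly in $X=(x,t)$. Orient the plane by the complex coordinate $z_j$. By (\ref{far}), $\tau^\infty_j$ has winding number $d_j^\infty$ on every sufficiently large circle. Therefore, for any large fixed radius $\rho_0$ and all large $\nu$, the function $\tau_{j,\nu}$ has no zero on the circle $|X-X_\nu|=\rho_0$ and winds $d^\infty_j$ times along it.

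For some $j$ we have $d_j^\infty>0$, and the disc then contains a whole connected component of the zero set of $\tau_{j,\nu}$. By a theorem of Milnor \cite{mil}, the common zero set in $\mathbb R^2$ of real polynomials of degree at most $d$ has at most $d(2d-1)$ components. So there are at most $\sum_jd_j(2d_j-1)$ separated centres.

We can therefore pass to a subsequence with separated centres $X^{(1)}_\nu,\dots,X_\nu^{(\Lambda)}$ to which no further centre can be added along any further subsequence. By (P2), this means that for any points $X_\nu$, along any subsequence,
\begin{align}
\min_l|X_\nu-X_\nu^{(l)}|\to\infty\quad\text{implies}\quad \mathbf W_\nu(X_\nu)\to\mathbf H .
\label{max}
\end{align}
Since $\tau\neq0$ near $H$, there is a radius $\rho_0$ such that, for large $\nu$, all zeros of $\tau_{j,\nu}$ lie in the $\Lambda$ disjoint discs of this radius about the centres. By (\ref{far}), the winding number of $\tau_{j,\nu}$ at infinity is $d_j$. It equals the sum of the winding numbers around the discs, so $d_j=\sum_ld_j^{(l)}$.

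Let $\hat r^{(l)}$ and $r^{(l)}$ be the limiting solution and background at the $l$th centre, and define
\begin{align}
\Delta_\nu(X)=\hat r_\nu(X)-r(X)-\sum_{l=1}^\Lambda\bigl(\hat r^{(l)}-r^{(l)}\bigr)\bigl(X-X^{(l)}_\nu\bigr).
\label{rem}
\end{align}
Take any points $X_\nu$. Along a subsequence, either they stay at a bounded distance from exactly one centre, or they move away from all centres. In the first case $\Delta_\nu(X_\nu)\to0$ by (P2) for that centre and by Result~\ref{r1} for the others. In the second case the same conclusion follows from (\ref{max}), (P1) and Result~\ref{r1}. As the points were arbitrary, $\Delta_\nu\to0$ uniformly.

\begin{result}\label{r4}
Let every $\lambda_j$ with $N_j>0$ be of complex type. Every sequence of RWs of order $\mathbf N$ on $r$ has a subsequence that splits into finitely many RWs $\hat r^{(l)}$ of orders $\mathbf N^{(l)}$, with separated centres and on limits $r^{(l)}$ of translates of $r$. The remainder (\ref{rem}) tends to zero uniformly on the whole $(x,t)$ plane, and
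\begin{align}
\sum_{l=1}^{\Lambda}\frac{N^{(l)}_j(N_j^{(l)}+1)}2=\frac{N_j(N_j+1)}2\qquad\text{for every }j.
\label{sum}
\end{align}
\end{result}

As an example, use one eigenvalue, and take $a_1=0$ and $a_l=\alpha_l\nu^l$ for $l\ge3$. Assume that $\tau_N(\zeta,\alpha_3,\alpha_5,\dots)$ has simple roots $\zeta_1,\dots,\zeta_d$. At the point where $z_j=\nu\zeta_i$ we have $\theta_l=\nu^l(\alpha_l+O(\nu^{-2}))$ for $l\geq3$. Hence $\tau=O(\nu^{d-2})$, while $|\partial\tau/\partial\theta_1|$ is comparable to $\nu^{d-1}$. Along a subsequence, these $d$ points are therefore separated centres. By (\ref{sum}), each carries a first order RW and there is no other centre. Thus the Adler-Moser patterns found by Yang and Yang on the plane wave \cite{yy1,yy2} occur on backgrounds of every genus.

\section{Conclusion}

We have constructed solutions of the cmKdV equation of arbitrary order on finite-gap backgrounds of arbitrary genus. For almost all spectra they are RWs. The numbers $N_j(N_j+1)/2$ then fix their far field and are conserved in every splitting. At an eigenvalue with real speed, localization is decided by the real roots of a Yablonskii-Vorob'ev polynomial. This produces RWs on the $cn$ wave at an eigenvalue whose first order solution is not localized.

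Our criterion leaves open the eigenvalues with $p_{j1}=0$, and those with $c_j$ real and $\gamma_j=0$. Neither kind occurs on the $dn$ and $cn$ waves.

\end{document}
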